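\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\pg{\mathsf{pg}}
\def\IC{\mathrm{IC}}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\sP{\#\mathsf P}
\allowdisplaybreaks

\begin{document}

\title[Counting plane graphs]
{Counting plane graphs on a point set\\ is $\sP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is $\sP$-complete to compute the number of crossing-free
straight-line graphs on a planar set of points in general position.
We find explicit generating functions for the graphs on an indented
convex chain, and we determine their $2$-adic behaviour as three
blocks of the chain become long. These results allow us to simulate
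``negative points'', by means of which any prescribed edges can be
removed from a complete geometric graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in the plane in \emph{general position},
so that no three of them are collinear. A \emph{geometric graph} on $P$ is
a set of segments, called edges, with endpoints in $P$. It is a
\emph{plane graph} if no two of its edges cross. We write $\pg(P)$ for
the number of plane graphs on $P$. Three points have $8$ plane graphs.
Four points have $48$ if they are in convex position, and $64$ otherwise.

The numbers $\pg(P)$ have been studied since Ajtai, Chv\'atal, Newborn and
Szemer\'edi~\cite{acns} proved that they grow only exponentially.
They are always $\Omega(11.65^n)$ and $O(187.53^n)$, see \cite{aich,ss},
and they can be as large as $\Omega(42.11^n)$, see~\cite{hps}.
Razen and Welzl~\cite{rw} showed that $\pg(P)$ can be computed exponentially
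faster than by listing the graphs. Wettstein~\cite{wett} achieved time
$O(2.84^n)$, and Marx and Miltzow~\cite{mm} achieved time $n^{O(\sqrt n)}$.
The latter authors also pointed out that no lower bound was known for
this counting problem or its relatives.
The closest hardness results that we know of concern triangulations, and
their input specifies which segments may be used.
Alvarez, Bringmann, Curticapean and Ray~\cite{abcr} proved parameterized
hardness for triangulations with a given list of admissible edges, and
Eppstein~\cite{epp} proved that counting the triangulations of a polygon
with holes is $\sP$-complete.

In this paper we settle the complexity of $\pg(P)$. We show that
\emph{computing $\pg(P)$ is $\sP$-complete under polynomial-time Turing
reductions}, even if the coordinates are integers bounded by a polynomial
in~$n$.

The difficulty is that a bare point set has no walls. Every point of a
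gadget can be joined to every other point, so all gadgets interact.
We control this interaction by the method with which Asinowski,
Krattenthaler and Mansour~\cite{akm}, building on work of Hurtado and
Noy~\cite{hn}, counted triangulations of subdivided convex polygons.
They pass to convex position and exclude the shortest forbidden diagonals by
inclusion-exclusion. Each subdivided side then turns into a Chebyshev
polynomial, and the count becomes a coefficient of an explicit rational
function, from which the asymptotics can be read off. We apply this to a
chain version of their indented polygons, but we expand the rational
function $2$-adically. In that metric, many edges between different
gadgets make a small contribution.

In Section~\ref{sec:labels} we attach generating functions to points, and we
show that a small cluster behaves like one such point. The generating
functions of an indented chain are found in Section~\ref{sec:formula}, see
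Proposition~\ref{prop:formula}, and they are expanded $2$-adically in
Section~\ref{sec:2adic}. Section~\ref{sec:three} treats chains with three
long blocks, whose lower side turns out to be almost independent of the rest
of the chain (Theorem~\ref{thm:three}). This lets us extrapolate, in
Section~\ref{sec:negative}, to chains with a negative number of points.
In Section~\ref{sec:hard} we use these to delete edges from a complete
geometric graph (Theorem~\ref{thm:delete}), and we deduce the main result,
Theorem~\ref{thm:main}.

Throughout, a quantity is called \emph{accessible} if it can be computed
exactly in polynomial time with an oracle for $\pg$ on sets in general
position. Parameters that describe numbers of points are given in unary.
We put
\[
\sigma=\sqrt2,\qquad \rho=1/\sqrt2,\qquad E(z)=\frac1{1-\rho z}.
\]

\section{Labelled points and clusters}\label{sec:labels}

Unless stated otherwise, our point sets are in general position and their
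points have distinct heights. A \emph{plane multigraph} on $P$ is a plane
graph $G$ together with a multiplicity $k_e\ge1$ for each edge $e$.
For $v\in P$, let $k_v^+$ and $k_v^-$ be the numbers of edges, counted with
multiplicity, that join $v$ to higher and to lower points.

A \emph{label} of $v$ is a pair of power series
$A_v(z)=\sum_k a_v(k)z^k$ and $B_v(z)=\sum_k b_v(k)z^k$, its \emph{upper}
and its \emph{lower} label. For a labelled set we define
\begin{equation}\label{eq:Z}
Z=\sum_G\ \sum_{k_e\ge1\ (e\in G)}\ \prod_{v\in P}a_v(k_v^+)\,b_v(k_v^-),
\end{equation}
where $G$ runs over the plane graphs on $P$. All our upper labels converge
for $|z|<\sigma$, and all our lower labels for $|z|<1$, so the sum converges
absolutely. A point with label $(E,E)$ is called \emph{plain}. It gives the
weight $\rho$ to each end of an edge. Since $\sum_{k\ge1}\rho^{2k}=1$, we
have $Z=\pg(P)$ if all points are plain.

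For each $v\in P$, let $C_v$ be a point set whose points also have distinct
$x$-coordinates. To \emph{substitute} these sets means to replace each $v$
by the \emph{cluster}
\[
\{v+(\varepsilon x,\varepsilon^2y):(x,y)\in C_v\}.
\]
The choice $C_v=\{(0,0)\}$ leaves $v$ unchanged. Looking at the lowest
power of $\varepsilon$ in each orientation determinant, we see the following.

\begin{observation}\label{obs:orient}
Let $\varepsilon>0$ be small. Three points of different clusters have the
same orientation as the corresponding points of $P$. If $w$ is higher
(lower) than $v$, then the cluster of $w$ lies higher (lower) than the
cluster of $v$, and above (below) every line through two points of that
cluster.
\end{observation}

For integer data, $1/\varepsilon$ can be taken to be an integer bounded by
a polynomial in the largest coordinate. Whether two segments cross depends
only on the orientations of the triples of their endpoints. Hence
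Observation~\ref{obs:orient} has the following consequences.

\begin{observation}\label{obs:cross}
Let $p,q$ belong to the cluster of $v$, and let $r,r'$ lie outside it.
\begin{enumerate}
\item An edge with both ends outside the cluster crosses $pr$ if and only
if it crosses $vr$. It crosses no edge with both ends in the cluster.
\item An edge with both ends in the cluster crosses $pr$ if and only if it
crosses the vertical ray from $p$, directed upwards if $r$ is higher than
$v$ and downwards otherwise.
\item Let $p$ be to the left of $q$. Then $pr$ and $qr'$ cross if and only
if $r,r'$ are both higher or both lower than $v$, and the ray $vr'$ runs to
the left of the ray $vr$.
\end{enumerate}
\end{observation}

We say that a cluster \emph{acts as} the label $(A,B)$ if $Z$ does not
change when the cluster is replaced by the single point $v$ with this label,
whatever the labels outside the cluster are. A \emph{diagram} on $C_v$ is a
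plane multigraph on $C_v$ together with a multiset of vertical rays that
start at points of $C_v$ and cross no edge. Its weight is the product of a
factor $\rho^2$ for each edge and a factor $\rho$ for each ray, both counted
with multiplicity.

\begin{proposition}\label{prop:subst}
\begin{enumerate}
\item Suppose that the cluster is plain and that, for all $k$ and $l$, the
diagrams on $C_v$ with $k$ upward and $l$ downward rays have total weight
$a(k)b(l)$. Then the cluster acts as
$\big(\sum_k a(k)z^k,\sum_l b(l)z^l\big)$.
\item Suppose that the highest point of the cluster has upper label $A$,
and that all its other points have upper label $1$. Then the cluster acts as
$(A,B)$, where $B$ is the product of its lower labels.
\end{enumerate}
\end{proposition}

\begin{proof}
By Observation~\ref{obs:cross}(1) and (2), a plane multigraph on the large
set yields a plane multigraph on the set in which the cluster is contracted
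to $v$, and a diagram on $C_v$ with $k_v^+$ upward and $k_v^-$ downward
rays. Conversely, given these two objects, we must match the rays with the
edges at $v$. By Observation~\ref{obs:cross}(3), exactly one plane
multigraph arises in this way, namely by matching from left to right, above
and below. This proves (1). In (2), a diagram contributes only if it has
no edges and all its upward rays start at the highest point. The downward
rays are distributed arbitrarily, which multiplies the lower labels.
\end{proof}

\section{A formula for indented chains}\label{sec:formula}

Let $R_1,\dots,R_q$ be positive integers with sum $\nu$. The
\emph{indented chain} $\IC(R_1,\dots,R_q)$ consists of the points
\[
\big(i+\delta j,\ -(i+\delta j)^2+2\delta^2j^2\big),
\qquad 1\le i\le q,\quad 1\le j\le R_i,
\]
where $\delta=1/(100\nu)$. The points with the same $i$ form a
\emph{block}. Read from left to right, three points of one block make a
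left turn, and any other three points make a right turn. (The second
divided difference of the heights is $1$ in the first case, and within
$16\delta\nu$ of $-1$ in the second.)

Call a segment between two points of the same block an \emph{upper chord},
and a segment between different blocks a \emph{lower chord}. An upper chord
passes above all points between its ends, and a lower chord passes below
them. Therefore chords of different kinds never cross, and chords of the
same kind cross exactly if their ends alternate. Upward rays can meet only
upper chords, and downward rays only lower chords. Thus a diagram consists
of an upper and a lower part, which can be chosen independently, and
Proposition~\ref{prop:subst}(1) applies.

To count the two parts we use the Chebyshev polynomials of the second kind,
in the form
\begin{equation}\label{eq:U}
U_j=\frac{z^{j+1}-z^{-j-1}}{z-z^{-1}}
=\sum_{\ell=0}^{\lfloor j/2\rfloor}(-1)^\ell\binom{j-\ell}{\ell}U_1^{\,j-2\ell}.
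\end{equation}
They satisfy
\begin{equation}\label{eq:CG}
U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\dots+U_{i+j}.
\end{equation}
A function $\chi(z)=\chi(1/z)$ that is analytic on the unit circle has a
unique expansion in the $U_k$. Its coefficients are
\begin{equation}\label{eq:coef}
[U_k]\chi=[z^{k+1}](z-z^{-1})\chi
=\frac2\pi\int_0^\pi\chi(e^{i\theta})\,U_k(e^{i\theta})\sin^2\theta\,d\theta,
\end{equation}
and we put $\cM\chi=\sum_{k\ge0}([U_k]\chi)\,z^k$.

Consider a row of marks, divided into consecutive groups of sizes
$j_1,\dots,j_q$. We wish to join all but $k$ of the marks in pairs, by
non-crossing arcs on one side of the row, so that no arc encloses an
unmatched mark. Arcs within a group are forbidden. Without this last
restriction we would be counting ballot sequences, and by \eqref{eq:CG} the
answer would be $[U_k]U_1^{\,j_1+\dots+j_q}$. Now, if a forbidden arc
occurs, then so does a forbidden arc between two neighbouring marks.
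In a group of size $j$ one can select $\ell$ disjoint pairs of neighbours
in $\binom{j-\ell}{\ell}$ ways, and prescribing these arcs amounts to deleting
$2\ell$ marks. By inclusion-exclusion and \eqref{eq:U}, the number we want is
\begin{equation}\label{eq:arcs}
[U_k]\,U_{j_1}U_{j_2}\cdots U_{j_q}.
\end{equation}

A block of $R$ points can carry $j$ ends of chords or rays in
$\binom{R+j-1}{j}$ ways. We therefore define
\begin{equation}\label{eq:F}
F_R=\sum_{j\ge0}\binom{R+j-1}{j}\rho^jU_j
=\frac{zE(z)^R-z^{-1}E(1/z)^R}{z-z^{-1}},
\qquad K_R=\cM(F_1^R).
\end{equation}
In particular, $F_1=E(z)E(1/z)$ and $K_1=E$.

\begin{proposition}\label{prop:formula}
A plain cluster $\IC(R_1,\dots,R_q)$ acts as the label
\[
\big(K_{R_1}\cdots K_{R_q},\ \cM(F_{R_1}\cdots F_{R_q})\big).
\]
\end{proposition}

\begin{proof}
In the lower part of a diagram, split each point into one mark for each end
of a chord or ray. There is exactly one way to do so without creating
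crossings. We obtain an arc system as above, whose groups are the blocks and
whose unmatched marks are the rays, and each mark has weight $\rho$.
Summing \eqref{eq:arcs} over the numbers of marks at all points gives the
lower label. In the upper part the blocks are independent. Within one block
the same argument applies, with the single points as groups.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:arcs} is that of \cite[Section~2]{akm}, with arcs
in place of diagonals. For $k=0$ the formula goes back to de
Sainte-Catherine and Viennot~\cite{scv}. For triangulations, the separate
treatment of the two sides of a chain is developed in~\cite{ruwe}, and
composition of point sets is used in~\cite{bfgk}.
\end{remark}

\section{$2$-adic expansions}\label{sec:2adic}

Let $\cO=\mathbb Z_2[\sigma]$ be the ring of integers of the $2$-adic field
$\mathbb Q_2(\sigma)$. In this field $\sigma$ is small and $\rho$ is large.
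We use a standard reciprocity \cite[Proposition~4.2.3]{stan}: if $f(k)$ is
a polynomial in $k$ times $\lambda^k$, where $\lambda\ne0$, then, as rational
functions,
\begin{equation}\label{eq:recip}
\sum_{k\ge0}f(k)z^k=-\sum_{k\ge1}f(-k)z^{-k}.
\end{equation}
A sequence of this form, or a sum of such sequences, is always extended to
negative $k$ by the same formula.

Consider the ring of two-sided series $\sum_{j\in\mathbb Z}c_jz^j$ whose
coefficients tend to $0$ in $\mathbb Q_2(\sigma)$ as $|j|\to\infty$.
In this ring $1-\rho z=-\rho z(1-\sigma/z)$ and $1-\rho/z$ are units,
$z-z^{-1}$ is not a zero divisor, and one may put $z=\pm1$.
The rational function $F_R$ has poles only at $\rho$ and $\sigma$. Hence
every product $\chi$ of such functions has a \emph{$2$-adic expansion}
$\chi=\sum_{k\ge0}\chi_k^*U_k$. From \eqref{eq:F} we get, with $U_{-1}=0$,
\begin{align}
F_R&=-(-\sigma)^R\sum_{j\ge0}\binom{R+j-1}{j}\sigma^j\,U_{R+j-2},
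\label{eq:F2}\\
F_1^R&=2^R\sum_{i,j\ge0}\binom{R+i-1}{i}\binom{R+j-1}{j}\sigma^{i+j}z^{i-j}.
\label{eq:F12}
\end{align}
The two expansions of $\chi$ are related as follows.

\begin{proposition}\label{prop:recip}
Let $\chi$ be a product of at least three functions of the form $F_R$.
Then $f(k)=[U_k]\chi$ is a polynomial in $k$ times $\rho^k$, and
\[
f(0)=-\chi_0^*,\qquad f(-1)=0,\qquad f(-k-2)=\chi_k^*\quad(k\ge0).
\]
\end{proposition}

\begin{proof}
Each $F_R$ vanishes at $\infty$. So $g=(z-z^{-1})\chi$ is $O(z^{-2})$ at
$\infty$, satisfies $g(1/z)=-g(z)$, and is the sum of its principal parts
$g_\sigma$ and $g_\rho$ at $\sigma$ and $\rho$. Write
$g_\sigma=\sum_{j\ge0}e(j)z^j$, where $e(j)$ is a polynomial times $\rho^j$.

On the complex unit circle, $g_\rho$ contributes only negative powers of
$z$. Hence $f(k)=e(k+1)$. Moreover, the antisymmetry of $g$ shows that
$e(0)=0$ and that $-e(1)$ is the residue of $g$ at $\rho$. The residue at
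$\sigma$ is $-e(-1)$ by \eqref{eq:recip}, and the two residues add up to $0$.
Thus $f(-1)=0$ and $f(0)=-f(-2)$.

In the $2$-adic expansion, $g_\rho$ contributes only non-negative powers,
while $g_\sigma=-\sum_{j\ge1}e(-j)z^{-j}$. Comparing coefficients of
$z^{-k-1}$, we find $\chi_k^*=e(-k-1)=f(-k-2)$.
\end{proof}

There is a similar expansion of $Z$. Suppose that each $a_v(k)$ is a
polynomial times $\rho^k$, and that each $b_v(k)$ is a sum of polynomials
times $\rho^k$, $1$ or $(-1)^k$, with coefficients in $\mathbb Q(\sigma)$.
For fixed $G$, the summand of \eqref{eq:Z} is then a linear combination of
products $\prod_e k_e^{i_e}\lambda_e^{k_e}$ with
$\lambda_e\in\{\rho^2,\rho,-\rho\}$. By \eqref{eq:recip}, the real series
$\sum_{k\ge1}k^i\lambda_e^k$ and the $2$-adic series
$-\sum_{k\le0}k^i\lambda_e^k$ converge to the same element of
$\mathbb Q(\sigma)$. Consequently we have, $2$-adically,
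\begin{equation}\label{eq:Z2}
Z=\sum_G(-1)^{|G|}\sum_{k_e\ge0\ (e\in G)}\
\prod_{v\in P}a_v(-k_v^+)\,b_v(-k_v^-).
\end{equation}

\section{The case of three long blocks}\label{sec:three}

Fix $Q\ge3$ and $s,t\ge0$. We consider the indented chain with three blocks
of size $R\ge3$, with $t$ blocks of size $Q$, and with $s$ blocks of size~$1$.
By Proposition~\ref{prop:formula}, it acts as
\begin{equation}\label{eq:AB}
A=K_R^3K_Q^tE^s,\qquad B=\cM(F_R^3\psi),\qquad\text{where }\psi=F_Q^tF_1^s.
\end{equation}
Let $a(k)$ and $b(k)$ be the coefficients of $A$ and $B$. By
Proposition~\ref{prop:recip}, both series are rational functions that vanish
at $\infty$ and have their only pole at $\sigma$. So $a(k)$ and $b(k)$ are
polynomials times $\rho^k$. We are interested in their dependence on $R$.

Let $\Delta f(R)=f(R+1)-f(R)$. We call a function
$f\colon\{3,4,\dots\}\to\cO$ \emph{smooth} if $\Delta^Nf$ is divisible by
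$\sigma^N$ for every $N$. Smooth functions are closed under sums and
pointwise limits, and also under products, by Leibniz' rule for $\Delta$.
Constants in $\cO$ are smooth. So are $\sigma^j\binom{R+j-1}{j}$, and $c^R$
for $c\equiv1\pmod\sigma$.

\begin{proposition}\label{prop:upper}
For every $k\ge0$, the function $8^{1-R}a(-k)$ is smooth and divisible
by~$\sigma^k$.
\end{proposition}

\begin{proof}
Consider the following property of a rational function of $z$ that depends
on $R$ and is finite at $0$ and $\infty$: its value at $0$ is smooth, and,
in its expansion at $\infty$, the coefficient of each $z^{-k}$ is smooth and
divisible by $\sigma^k$. By \eqref{eq:recip}, we must show that $8^{1-R}A$
has this property. The property is preserved under products, and
$E=-\sum_{k\ge1}\sigma^kz^{-k}$ has it.

Let $\chi=F_1^R$. By \eqref{eq:F12}, the function
$2^{-R}\chi_k^*=2^{-R}([z^k]-[z^{k+2}])\chi$ is smooth and divisible by
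$\sigma^k$. By Proposition~\ref{prop:recip} and \eqref{eq:recip}, we have
$K_R(0)=-\chi_0^*$ and $K_R=-\sum_{k\ge0}\chi_k^*z^{-k-2}$. Hence
$2^{1-R}K_R$ has the property. Taking $R=Q$, we see that $K_Q$, which is
independent of $R$, has it as well.
\end{proof}

For the lower label we have an asymptotic formula. Define
\begin{equation}\label{eq:ideal}
\widetilde B=\frac{\beta_+}{(1-z)^2}+\frac{\beta_-}{(1+z)^2},
\qquad \beta_\pm=\tfrac12E(\pm1)^{3R}\,\psi(\pm1).
\end{equation}
Its coefficients are $\tilde b(k)=(k+1)\big(\beta_++(-1)^k\beta_-\big)$.
The short blocks enter $\widetilde B$ only through the two numbers
$\psi(\pm1)$.

\begin{theorem}\label{thm:three}
For every $k\ge0$, we have $b(-k)\in\sigma^{3R}\cO$, and the function
$\sigma^{2-3R}\,\tilde b(-k)$ is smooth. If $0\le k<N$ and $R\ge3N+2$, then
\[
b(-k)\equiv\tilde b(-k)\pmod{\sigma^{3R+N}}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:F2} and \eqref{eq:CG}, the coefficient $\psi_l^*$ is divisible
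by $\sigma^l$, and the $2$-adic expansion of $\chi=F_R^3\psi$ is divisible by
$\sigma^{3R}$. The first assertion now follows from
Proposition~\ref{prop:recip}. The second follows from
$\sigma^{2-3R}\beta_\pm=(\sigma\mp1)^{-3R}\psi(\pm1)$.

Now let $0\le j_1,j_2,j_3,k,l<N$, and put $r_h=R+j_h-2$. We claim that
\begin{equation}\label{eq:triple}
[U_k]\,U_{r_1}U_{r_2}U_{r_3}U_l
=(k+1)(l+1)\,\frac{1+(-1)^{r_1+r_2+r_3+k+l}}2 .
\end{equation}
By \eqref{eq:coef} and \eqref{eq:CG}, the left-hand side is the sum, over
$i=|k-l|,|k-l|+2,\dots,k+l$, of the number of terms that the expansions of
$U_{r_1}U_{r_2}$ and $U_{r_3}U_i$ have in common. Since $R\ge3N+2$, we have
$|r_1-r_2|\le r_3-i$ and $r_3+i\le r_1+r_2$. So this number is $i+1$ if the
parities agree, and $0$ otherwise. The numbers $i+1$ add up to $(k+1)(l+1)$,
which proves \eqref{eq:triple}.

We expand $\chi$ by means of \eqref{eq:F2}. A term in which $l$ or some
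$j_h$ is at least $N$ has a coefficient divisible by $\sigma^{3R+N}$, and
both sides of \eqref{eq:triple} are always integers. Modulo $\sigma^{3R+N}$
we may therefore use \eqref{eq:triple} for all terms. As
$U_l(\pm1)=(\pm1)^l(l+1)$, this gives
\[
\chi_k^*\equiv-(-\sigma)^{3R}\,\frac{k+1}2
\sum_{\pm}(\pm1)^{3R+k}(1\mp\sigma)^{-3R}\psi(\pm1)
=-\tilde b(k).
\]
We have $\tilde b(-k-2)=-\tilde b(k)$ and $\tilde b(-1)=0$, so
Proposition~\ref{prop:recip} completes the proof.
\end{proof}

The approximation is good only for large $R$. Smoothness nevertheless lets
us use the label $\widetilde B$ exactly, and for small $R$.

\begin{proposition}\label{prop:ideal}
Let $V\subseteq P$, $Q\ge3$ and $t\ge0$, and let $s_v\ge0$ for $v\in V$.
Give each $v\in V$ the label $(A,\widetilde B)$ from \eqref{eq:AB} and
\eqref{eq:ideal}, with $R=Q$ and $s=s_v$, and let the other points be plain.
Then $Z$ is accessible.
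\end{proposition}

\begin{proof}
For $R\ge3$, let $f(R)$ and $\tilde f(R)$ be the values of
$\sigma^{(8-9R)|V|}Z$ when the points of $V$ have the labels $(A,B)$ and
$(A,\widetilde B)$, respectively. We need $\tilde f(Q)$. By
Proposition~\ref{prop:formula}, applied to one cluster after the other, one
call to the oracle gives $f(R)$.

We use \eqref{eq:Z2}, and at each point of $V$ we split the normalizing
factor as $\sigma^{8-9R}=8^{1-R}\sigma^{2-3R}$. At a plain point we have
$a_v(-k)=b_v(-k)=\sigma^k$. Every edge has one lower endpoint, so
$\sum_vk_v^+=\sum_ek_e$. By Proposition~\ref{prop:upper} and
Theorem~\ref{thm:three}, every normalized term of either sum is therefore
divisible by $\sigma^{\sum_ek_e}$, and the terms of $\tilde f$ are smooth.
Hence $\tilde f$ is smooth. Modulo $\sigma^N$, only terms with
$\sum_ek_e<N$ matter, and so
\[
\tilde f(R)\equiv f(R)\pmod{\sigma^N}\qquad\text{for }R\ge3N+2.
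\]
Let $N\ge Q$. We obtain $f(3N+2),\dots,f(4N+1)$ from the oracle, and we run
the recurrence $\Delta^N\tilde f\equiv0\pmod{\sigma^N}$ backwards. This
yields $\tilde f(Q)$ modulo~$\sigma^N$.

It remains to see that a polynomially bounded $N$ determines $\tilde f(Q)$.
In \eqref{eq:Z}, fix $G$, and choose one of the two summands of
$\widetilde B$ at each point of $V$. The summand of \eqref{eq:Z} becomes a
product of numbers $\beta_\pm$, of powers $\lambda_e^{k_e}$, and of a
polynomial in the $k_e$. This polynomial is integer-valued, since
$\sigma^ka(k)$ counts pairs formed by a plane graph of upper chords and a
compatible multiset of $k$ rays. Its degree is polynomially bounded. Its
coefficients in the basis $\prod_e\binom{k_e}{i_e}$ are finite differences
at the origin, and hence are integers of polynomial bit size.
The numbers $1\pm\rho$ and $1-\rho^2$ are units of
$\mathbb Z[\rho]=\mathbb Z[\sigma,\frac12]$. So $\beta_\pm$ and
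$\sum_{k\ge1}\binom ki\lambda_e^k$ lie in this ring. Altogether,
$\tilde f(Q)$ is a sum of at most exponentially many elements of
$\mathbb Z[\sigma,\frac12]$ of polynomial bit size. As it also lies in
$\cO$, it equals $x+y\sigma$ with integers $|x|,|y|\le2^D$, where $D$ is a
fixed polynomial in the size of the input. Any $N\ge\max(Q,2D+4)$
determines $x$ and $y$.
\end{proof}

\section{Negative numbers of points}\label{sec:negative}

We now vary the numbers of short blocks. Call a function of the form
$\sum_{\lambda\in S}p_\lambda(s)\lambda^s$, with polynomials $p_\lambda$ of
degree less than $D$ and with $0\notin S$, an \emph{exponential polynomial}
with bases $S$. These functions are the solutions of a linear recurrence of
order $D|S|$. If $S$ is known, the $p_\lambda$ can therefore be found from
$D|S|$ consecutive values by solving a non-singular linear system.
A fixed number of variables can be treated one after the other.

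\begin{proposition}\label{prop:pure}
Suppose that each point of $P$ is plain or has a label
$\big(E^{c},(1-z)^{-2}\big)$ with $c\in\{-1,0,1\}$. Then $Z$ is accessible.
\end{proposition}

\begin{proof}
Let $V$ be the set of points that are not plain, and let $c_v$ be their
exponents. For $Q\ge3$ and integers $s$ and $t\ge-3$, let $Z_Q(s,t)$ be the
value of $Z$ when each $v\in V$ is given the label $(A,\widetilde B)$, with
$R=Q$ and with $s+c_v$ in place of $s$. Thus $A_v=K_Q^{t+3}E^{s+c_v}$.
By Proposition~\ref{prop:ideal}, $Z_Q(s,t)$ is accessible for $s\ge1$ and
$t\ge0$. We show that it is an exponential polynomial in $s$ and $t$.

First, \eqref{eq:F} gives
\begin{equation}\label{eq:Fpm}
F_Q(\pm1)=\frac{1\pm(Q-1)\rho}{(1\mp\rho)^{Q+1}}\ne0,
\end{equation}
and the same holds for $Q=1$. In particular, negative exponents in $\psi(\pm1)$
make sense. Next, \eqref{eq:coef} gives
\[
K_Q(z)=\frac2\pi\int_0^\pi
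\frac{|E(e^{i\theta})|^{2Q}\sin^2\theta}{1-2z\cos\theta+z^2}\,d\theta
\ \ge\ \frac{K_Q(0)}4>0\qquad(-1<z<1).
\]
By continuity, $K_Q$ has no zero in $[-1,1]$.

Now fix $G$, and choose one summand of $\widetilde B$ at each point of $V$.
Apart from the factors $\beta_\pm$, the product $\prod_vb_v(k_v^-)$ is a
linear combination, independent of $s$ and $t$, of products
$\prod_ek_e^{i_e}\mu_e^{k_e}$ with $i_e\in\{0,1\}$ and
$\mu_e\in\{\rho,1,-1\}$. For each such product, the sum over the
multiplicities splits into one factor for each point $u$, namely
\[
\sum_{k\ge0}a_u(k)\,[z^k]\prod_e\Big(\sum_{j\ge1}j^{i_e}\mu_e^jz^j\Big),
\]
where $e$ runs over the edges of $G$ that go up from $u$. The product over
$e$ is a rational function that is finite at $\infty$ and has poles of order
at most $2n$ at the points $1/\mu_e$. By partial fractions, the factor is a
linear combination of $A_u(0)$ and of the derivatives of $A_u$ of order less
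than $2n$ at $\rho$, $1$ and $-1$. For $u\in V$, such a derivative at $z_0$
equals $K_Q(z_0)^tE(z_0)^s$ times a polynomial in $s$ and $t$ of degree less
than $2n$.

Hence $Z_Q(s,t)$ is an exponential polynomial of degree at most $2n^2$ in
each variable. The bases for $t$ are products of at most $2n$ factors taken
from the six non-zero numbers $K_Q(0)$, $K_Q(\rho)$, $K_Q(\pm1)$,
$F_Q(\pm1)$. The bases for $s$ are obtained in the same way with $1$ in
place of $Q$. There are polynomially many of them, so $Z_Q(0,-3)$ is
accessible.

For $(s,t)=(0,-3)$, the upper label of $v$ is $E^{c_v}$. By \eqref{eq:Fpm},
its lower label has
\[
\beta_\pm=\gamma_\pm F_1(\pm1)^{c_v},\qquad\text{where }
\gamma_\pm=\frac12\left(\frac{1\mp\rho}{1\pm(Q-1)\rho}\right)^3 .
\]
Thus $\gamma_+^{-|V|}Z_Q(0,-3)$ is the value at $\gamma_-/\gamma_+$ of a
polynomial of degree at most $n$ that does not depend on $Q$. The ratios
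$\gamma_-/\gamma_+$ for $Q=3,\dots,n+3$ are distinct, so the constant term
of this polynomial is accessible. It equals $\prod_{v\in V}F_1(1)^{c_v}$
times the desired value of $Z$.
\end{proof}

\begin{theorem}\label{thm:negative}
Suppose that each point of $P$ is plain or has a label
$\big(E^{c},(1-z)^{-d}\big)$ with $c,d\in\{-1,0,1\}$. Then $Z$ is accessible.
\end{theorem}

\begin{proof}
Divide the points that are not plain into three classes according to $d$,
and regard the three exponents $d$ as independent integer variables.
By Proposition~\ref{prop:subst}(2), a cluster of $\kappa$ points acts as
$(E^c,(1-z)^{-2\kappa})$ if its highest point has the label
$(E^c,(1-z)^{-2})$ and its other points have the label $(1,(1-z)^{-2})$.
One may take $\IC(\kappa)$ for its shape. So, by
Proposition~\ref{prop:pure}, $Z$ is accessible whenever the three exponents
are positive and even.

Fix $G$. The upper label $1$ allows no edge to a higher point. The upper
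label $E^{-1}=1-\rho z$ allows at most one, of multiplicity $1$. The upper
label $E$ gives each such edge the weight $\rho^{k_e}$. Up to a constant,
the sum over the multiplicities therefore splits into one factor
\[
\sum_{k\ge0}b_v(k)\,[z^k]\,z^i\Big(\frac{\rho z}{1-\rho z}\Big)^j,
\qquad i+j<n,
\]
for each point $v$. This is a linear combination of derivatives of $B_v$ of
order less than $n$ at $0$ and at $\rho$. It follows that $Z$ is an
exponential polynomial in each exponent, of degree at most $n^2$ and with
bases $(1-\rho)^{-j}$, $0\le j\le n$. The squares of these bases are
distinct. Hence the values at even exponents determine all coefficients,
and we can evaluate at $-1$, $0$ and $1$.
\end{proof}

\begin{remark}
Interpolation in the size of a gadget is due to Valiant~\cite{val}; see
also~\cite{vad}. Inverses of gadgets were used by Cai, Kowalczyk and
Williams~\cite{ckw}. Liu and Meng~\cite{lm} cancel unwanted edges in matching
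problems by evaluating a gadget at size $-1$. Arenas, Schild and
Subercaseaux~\cite{ass} obtain reductions from real limits of large gadgets.
\end{remark}

\section{Geometric graphs and their plane subgraphs}\label{sec:hard}

We return to ordinary point sets. For a geometric graph $H$, let $\pg(H)$ be
the number of plane graphs contained in $H$.

\begin{theorem}\label{thm:delete}
For geometric graphs $H$ on sets of integer points in general position,
$\pg(H)$ is accessible.
\end{theorem}

\begin{proof}
Let $P$ be the vertex set of $H$, and let $n=|P|\ge2$. After a linear
transformation, the heights are distinct. Let $X$ be the set of segments
spanned by $P$ that are not in $H$, and put $L=n^2$. For each $e\in X$ we
choose $L$ short horizontal segments that cross $e$ and meet no other
segment spanned by $P$. Their heights must differ from each other and from
those of the points of $P$, and their endpoints together with $P$ must be in
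general position. Each choice has to avoid only polynomially many heights or
lines, so it can be made greedily. A grid suffices whose mesh is the inverse
of a polynomial in $n$ and the largest coordinate.

We replace the left end $p$ and the right end $q$ of each short segment by
a \emph{gadget} of four labelled points:
\[
\begin{array}{llc}
\text{point}&\text{position}&\text{label}\\ \hline
u'&p+(-\varepsilon,2\varepsilon^2)&(1-\rho z,\ 1)\\
u&p&(E,\ 1)\\
v&q+(0,\varepsilon^2)&\big(1,\ (1-z)^{-1}\big)\\
v'&q+(\varepsilon,-\varepsilon^2)&(1,\ 1-z).
\end{array}
\]
The points of $P$ are plain. We have substituted the clusters $\{u,u'\}$ and
$\{v,v'\}$ for $p$ and $q$. Although $p$ and $q$ have the same height,
Observation~\ref{obs:orient} gives the orientation of every triple that is
not contained in one gadget. The four points of a gadget form a
non-degenerate parallelogram, and in order of increasing height they are
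$v',u,v,u'$. So the new set is in general position and has distinct heights.
By Theorem~\ref{thm:negative}, its value $Z$ is accessible.

Consider a multigraph with a non-zero contribution to $Z$. The points $u,u'$
are joined only to higher points, the points $v,v'$ are joined only to lower
points, and each of $u',v'$ has at most one edge. In particular, the only
possible edge within a gadget is $uv$.

Suppose that $u$ or $u'$ has a neighbour outside the gadget. Let $r$ be the
leftmost such neighbour as seen from $p$. If $u'$ has an edge, then by
Observation~\ref{obs:cross}(3) this edge is $u'r$, and we replace it by one
more copy of $ur$. If $u'$ has no edge, we replace one copy of $ur$ by
$u'r$. The result is again plane. Indeed, for edges from $u$ to points
outside the gadget this follows from Observation~\ref{obs:cross}(3) and the
choice of $r$. The edge $uv$ lies entirely lower than $u'r$. All other edges
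avoid $u$ and $u'$ and differ from $vv'$, so
Observation~\ref{obs:cross}(1) applies to them. The operation is an
involution, and it exchanges a factor $\rho$ for a factor $-\rho$.

Rotating this argument by $180^\circ$, we get an involution for the pair
$\{v,v'\}$, which exchanges a factor $1$ for a factor $-1$. These operations
do not change which pairs have a neighbour outside their gadget. We order
the pairs and always operate on the first one that has such a neighbour.
This cancels all multigraphs in which some edge leaves a gadget.

What remains is a plane multigraph on $P$, with underlying graph $G$, say,
together with copies of the edges $uv$. A gadget on $e$ contributes $1$ if
$e\in G$, and it contributes $\sum_{k\ge0}\rho^k=2+\sqrt2$ otherwise.
Therefore
\[
(2+\sqrt2)^{-L|X|}\,Z=\sum_G(2+\sqrt2)^{-L|G\cap X|},
\]
where $G$ runs over the plane graphs on $P$. The graphs contained in $H$
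contribute $\pg(H)$. All the others together contribute at most
$2^{n^2/2}3^{-n^2}<1/2$. We obtain $\pg(H)$ by rounding.
\end{proof}

We need two known results. Vadhan~\cite{vad} proved that counting the
independent sets of a planar bipartite graph is $\sP$-complete under Turing
reductions. De Fraysseix, Ossona de Mendez and Pach~\cite{fop} showed that,
given such a graph, one can find in polynomial time horizontal segments for
one colour class and vertical segments for the other, so that two segments
meet exactly if the corresponding vertices are adjacent. (Non-crossing sets
of segments are also the intermediate problem in~\cite{epp}.)

\begin{theorem}\label{thm:main}
Computing $\pg(P)$ for a planar point set $P$ in general position is
$\sP$-complete under polynomial-time Turing reductions. This remains true if
the coordinates are integers bounded by a fixed polynomial in $|P|$.
\end{theorem}

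\begin{proof}
The problem is in $\sP$, since a set of edges can be tested for crossings in
polynomial time.

Represent a given planar bipartite graph by segments as above. Replacing the
coordinates by their ranks, we may assume that they are integers of linear
magnitude. Prolong every segment by $1/3$ at both ends. Segments that met
now cross, and the others are still at distance at least $1/3$. Next move
the endpoints slightly, one at a time and on a polynomially fine grid, into
general position. The segments now form a geometric graph $H$, and $\pg(H)$
is the number of independent sets of the given graph. By
Theorem~\ref{thm:delete}, this number is accessible.

Every set presented to the oracle arises from $H$ by the choice of the short
segments and three rounds of substitution, in Theorem~\ref{thm:delete},
Theorem~\ref{thm:negative} and Proposition~\ref{prop:ideal}. After
denominators are cleared, each of these steps increases the number of points
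and the magnitude of the coordinates only polynomially. This proves the last
assertion.
\end{proof}

Thus the running time $n^{O(\sqrt n)}$ of Marx and Miltzow cannot be made
polynomial unless every function in $\sP$ is computable in polynomial time.
Our reduction depends on exact cancellations and on the last binary digits
of the oracle's answers. It therefore gives no information on the complexity
of approximating $\pg(P)$.

\end{document}
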